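# Rare localized states split the fractal phase of the Rosenzweig–Porter model with fractal disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-ergodic extended phase of the Rosenzweig–Porter model with fractal on-site disorder has so far been described by one fractal dimension $D$. We determine, with proofs, how the dimension is distributed over all $L$ eigenstates when the diagonal energies have independent spacings. For a random Cantor set of Hausdorff dimension $d<1$, the number of states of dimension at most $x$ is $L^{1-2D+2x+o(1)}$ for $\max(2D-1,0)<x<D$. A new transition at $\gamma_c=1/2+1/d$ divides the fractal phase. Above it, localized states coexist with the extended ones. The disorder-averaged inverse participation ratios freeze at $q=3$, and we obtain their exact prefactors for $q>3$. At $\gamma_c$ the localized states have an explicit Poisson limit.

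## Introduction

The Rosenzweig–Porter (RP) ensemble [1] consists of $L\times L$ matrices

$$H_{mn}=h_n\delta_{mn}+L^{-\gamma/2}W_{mn},\tag{1}$$

where $W$ is a random symmetric matrix with entries of order one. For independent $h_n$ with a smooth density and $1<\gamma<2$, an eigenstate occupies about $L^{2-\gamma}$ sites [2] and has a Lorentzian profile in the variable $h_n$ [3]. This picture was made rigorous in [4,5]. Fyodorov, Shcherbina and Shcherbina recently computed all moments of a bulk eigenvector in the unitary case and proved that they do not freeze [6].

Sarkar, Ghosh and Khaymovich [7] placed the $h_n$ on a fractal of dimension $d<1$. From a cavity calculation and numerics they obtained

$$D=\frac{2-d\gamma}{2-d},\qquad 1<\gamma<2/d.\tag{2}$$

They found this for both the middle-thirds Cantor set and the random Cantor set of Altshuler and Kravtsov [8], and concluded that all moments give the same dimension. Their later work [9] also uses one exponent. On the rigorous side, Cipolloni, Erdős and Henheik [10] bound every eigenvector, for an arbitrary deterministic potential, in terms of the solution of the Dyson equation. The distribution of dimensions for a random fractal potential does not appear to have been determined.

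We find this distribution. Equation (2) turns out to describe its upper edge, where most states lie. The remaining states live on groups of levels cut off from the rest by two large gaps. They control the high moments and produce an additional transition.

## Summary of results

Let the spacings $s_n=h_{n+1}-h_n\ge0$ be independent copies of a variable $s$, whose law may depend on $L$. The matrix $W$ is real symmetric and independent of $h$. Its entries are independent up to symmetry, centered and uniformly sub-Gaussian, with variance one off the diagonal. Its diagonal may vanish. For the normalized eigenvectors $\psi_j$ put

$$I_q(\psi)=\sum_n|\psi(n)|^{2q},\qquad \bar I_q=\frac1L\sum_jI_q(\psi_j),\qquad D^{(j)}=-\frac{\ln I_2(\psi_j)}{\ln L}.$$

Define the miniband width $\Gamma$ by

$$\Gamma\,\mathbb E\min(s,\Gamma)=L^{-\gamma}.\tag{3}$$

We assume that there are exponents $D\in(0,1)$ and $\theta$ such that

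$$L^\gamma\Gamma^2=L^{D+o(1)},\qquad \mathbb P(s>\Gamma L^{\varepsilon_L})=L^{-\theta+o(1)}\ \text{ whenever }\varepsilon_L\to0.\tag{4}$$

Markov's inequality gives $\theta\ge D$. Set $x_0=\min\{D,\max(2\theta-1,0)\}$. For random quantities, limits and $o(1)$ are understood in probability.

**Theorem 1.** Under (4):

(a) $\max_jD^{(j)}\to D$ and $\min_jD^{(j)}\to x_0$. All but $o(L)$ states have dimension $D+o(1)$.

(b) For $x_0<x<D$,
$$\#\{j:D^{(j)}\le x\}=L^{1-2\theta+2x+o(1)}.$$
If $\theta<1/2$, then $L^{1-2\theta+o(1)}$ states have weight $1-o(1)$ on a single site.

(c) For $q>1$, $\bar I_q=L^{-\tau_q+o(1)}$ with
$$\tau_q=\min\{D(q-1),\ 2\theta+(q-3)x_0\}.$$
If $\theta\le1$, the disorder average is $\mathbb E\bar I_q=L^{-\min\{D(q-1),\,2\theta\}+o(1)}$.

The random Cantor set of [7,8] has Pareto spacings,

$$\mathbb P(s>r)=L^{-1}r^{-d},\qquad r\ge L^{-1/d},\quad 0<d<1,\tag{5}$$

optionally capped at a fixed $s_{\max}$. Here $\theta=D$, with $D$ given by (2). The fractal phase therefore splits at its midpoint, $\gamma_c=1/2+1/d$:

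| | $1<\gamma<\gamma_c$ | $\gamma_c<\gamma<2/d$ |
|---|---|---|
| Smallest dimension in a sample | $2D-1$ | $0$ |
| Number of single-site states | none | $L^{1-2D+o(1)}$ |
| $\tau_q$ for $1<q\le3$ | $D(q-1)$ | $D(q-1)$ |
| $\tau_q$ for $q>3$ | $2D+(q-3)(2D-1)$ | $2D$ |

For this ensemble we also find the constants. Write $x!$ for Euler's gamma function at $x+1$, and set

$$\beta=2-d,\quad \alpha=\frac d\beta,\quad c_d=\frac{(1-d)!\,(1/\beta)!\,[\beta^2(-d)!]^\alpha}{((1-d)/\beta)!},\quad C_d=\frac{(c_d\,\alpha!)^2}{(2\alpha)!}.\tag{6}$$

Let $Z\in[0,1]$ satisfy $\mathbb P(Z>z)=(1-z)^{2\alpha}$. Independently, let $U_k$ be the square of one coordinate of a uniform unit vector in $\mathbb R^k$.

**Theorem 2.** Assume (5), and let $W$ belong to the Gaussian orthogonal ensemble (diagonal variance 2). Let $\gamma=\gamma_L$ converge to a point of $(1,2/d)$, and put $K=L^D$ with $D$ from (2).

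(a) If $f$ is continuous on $[0,1]$ and $f(y)=O(y^q)$ for some $q>3$, then
$$\frac{K^2}{L}\,\mathbb E\sum_{j,n}f(\psi_j(n)^2)\longrightarrow C_d\sum_{k\ge1}k^2\,\mathbb Ef(ZU_k).$$
Taking $f(y)=y^q$ gives the limit of $K^2\,\mathbb E\bar I_q$.

(b) Suppose that $L/K^2=L^{2\alpha(\gamma-\gamma_c)}\to u\in(0,\infty)$. Then the weights $\psi_j(n)^2$ converge in law, as a point process on $(0,1]$, to the following limit. For each $k\ge1$ take an independent Poisson number of clusters with mean $uC_d$. Give each cluster an independent copy of $Z$ and an independent Haar matrix $O\in O(k)$. The cluster contributes the $k^2$ points $ZO_{ab}^2$.

Thus the new transition occurs in a window of width $1/\ln L$ in $\gamma$.

## Analytical phase-diagram calculations

Multiply $H$ by $L^{\gamma/2}$, so that $H=V+W$ with $V=\operatorname{diag}(h)$. In these units,

$$\Gamma\,\mathbb E\min(s,\Gamma)=1,\qquad\Gamma^2=L^{D+o(1)}.$$

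Put $\Lambda=(\ln L)^4$. An event is *overwhelming* if its complement has probability smaller than every power of $1/L$. Such complements do not affect any expectation below.

### Eigenvector envelopes

The first lemma is a variant of the delocalization bound of [10], made uniform in the coupling. A short direct proof is in Sec. S1.

**Lemma 1.** For any deterministic $h$, the following event is overwhelming, uniformly in $h$. For every $t\in[0,1]$ and every eigenvalue $E$ of $V+tW$, there is $\omega\in\mathbb C$ with $\operatorname{Im}\omega\ge\Lambda$ such that each corresponding unit eigenvector obeys

$$\psi(n)^2\le\frac{2\Lambda^2}{|h_n-\omega|^2}\quad\text{for all }n.\tag{7}$$

For $t=1$, moreover,

$$\sum_m\frac1{|h_m-\omega|^2}\le1+o(1),\qquad\Big|E-\omega+\sum_m\frac1{h_m-\omega}\Big|\le2\operatorname{Im}\omega.\tag{8}$$

We turn this into a bound that depends only on the site. Define

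$$X_n(\rho)=\sum_m(|h_m-h_n|+\rho)^{-2},\qquad\rho_n=\min\{\rho\ge1:X_n(\rho)\le2\}.$$

The triangle inequality and (8) give $X_n(|h_n-\omega|)\le2$, so $|h_n-\omega|\ge\rho_n$. Since $\sum_j\psi_j(n)^2=1$, we obtain for $q>1$

$$\max_j\psi_j(n)^2\le\frac{2\Lambda^2}{\rho_n^2},\qquad T_n:=\sum_j|\psi_j(n)|^{2q}\le\Big(\frac{2\Lambda^2}{\rho_n^2}\Big)^{q-1}.\tag{9}$$

For bounds in the other direction, use $1-e^{-y}\ge\frac12\min(y,1)$ to get

$$\mathbb P(s_1+\dots+s_l\le\Gamma)\le e\,(\mathbb Ee^{-s/\Gamma})^l\le e^{1-l/(2\Gamma^2)}.\tag{10}$$

Hence it is overwhelming that every interval of length $\Gamma$ contains at most $\Lambda\Gamma^2$ levels. Call a spacing *wide* if it exceeds $2\Lambda^4\Gamma$.

**Lemma 2.** Suppose this counting bound and the event of Lemma 1 hold. Then every eigenvector has $I_q\ge L^{-D(q-1)-o(1)}$ for $q>1$. If a set $A$ of $k$ consecutive levels is bounded by two wide spacings, exactly $k$ eigenvectors have weight $1-O(1/\Lambda)$ on $A$.

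*Proof.* Sum (7) over intervals of length $\Gamma$. The weight on levels with $|h_m-\operatorname{Re}\omega|>R$ is at most $C\Lambda^3\Gamma/R$. For $R=\Lambda^4\Gamma$ this is $C/\Lambda$. The remaining window contains at most $C\Lambda^5\Gamma^2$ levels, so Hölder's inequality gives the first claim.

The window cannot meet both $A$ and its complement. For every $t$, the weight of an eigenvector on $A$ is therefore within $C/\Lambda$ of $0$ or of $1$. By Rellich's theorem [11], $V+tW$ has an orthonormal eigenbasis continuous in $t$. The number of its vectors concentrated on $A$ is thus constant, and it equals $k$ at $t=0$. As $\omega$ depends only on the eigenvalue, degeneracies do not affect the count. ∎

### The probability of isolation

A level could also be isolated by a succession of smaller gaps. The next lemma, proved in Sec. S2, shows that this is essentially no more likely than one gap of order $\Gamma$.

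**Lemma 3.** For $\rho\ge1$ put $Y_i=\rho+s_1+\dots+s_i$ and $Q_n=\sum_{i=0}^{n-1}Y_i^{-2}$. If $b\ge2$, $R\le\Gamma/(4b)$ and $n>bR^2$, then

$$\mathbb P(Q_n\le b)\le e\rho^2/R^2.\tag{11}$$

If also $\rho\le R/2$ and $0<r\le R$, then

$$\mathbb P(Q_n\le b)\le2eb\rho^2\,\mathbb P(s>r)+e^{-R/(12r)}.\tag{12}$$

Assume for now that $\theta\le1$. Fix $x<D$, and let $\rho^2\le L^x$ and $2\le b\le C\ln L$. Take $R=\Gamma/(4b)$ and $r=R/\Lambda$. Apply (12) if $n>bR^2$. Otherwise apply (11) with $R$ replaced by $\sqrt{n/(2b)}$. In both cases

$$\mathbb P(Q_n\le b)\le L^{o(1)}\rho^2(L^{-\theta}+1/n).$$

The event $X_n(\rho)\le b$ forces such an event on each side of $h_n$, and the two sides are independent. Multiplying and summing over $n$ gives

$$\mathbb E\,\#\{n:X_n(\rho)\le b\}\le L^{1-2\theta+o(1)}\rho^4.\tag{13}$$

If $\theta>1$, this holds with $\theta$ replaced by $1$. In that case $x_0=D$ and $\tau_q=D(q-1)$, so this weaker bound suffices below.

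### Proof of Theorem 1

*Upper bound on the number of states.* Fix $0<x<D$. By (9), the sites with $\rho_n^2>4\Lambda^2L^x$ contribute at most $L^{-x}/2$ to $I_2$ of any eigenvector. Consequently

$$\#\{j:D^{(j)}\le x\}\le4\Lambda^2L^x\sum_{n:\,\rho_n^2\le4\Lambda^2L^x}\rho_n^{-2}.$$

Split the sum into dyadic ranges of $\rho_n$. By (13), the right side has mean at most $L^{1-2\theta+2x+o(1)}$, which is $o(L)$. Markov's inequality gives the upper bound in (b). With Lemma 2, it also gives the claims in (a) about the maximum and about most states.

*Absence of states below $x_0$.* Let $N_n(r)=\#\{m:|h_m-h_n|\le r\}$, and suppose $\rho_n^2\le L^x$ with $x<x_0$. Then $N_n(r)\le2(r+\rho_n)^2\le8r^2$ for $r\ge\rho_n$.

Let $r_*\ge1$ be the least power of two such that $N_n(r)\le8r^2$ for all dyadic $r\ge r_*$. Then $r_*\le2L^{x/2}$, and minimality gives $N_n(r_*)\ge r_*^2$. Each site $m$ counted in $N_n(r_*)$ satisfies

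$$N_m(r)\le\min\{N_n(2r),L\}\le\min\{32r^2,L\}\quad\text{for dyadic }r\ge r_*.$$

Summing over dyadic shells gives $X_m(r_*)\le C\ln L$. So at least $r_*^2$ sites satisfy this inequality. By (13) and Markov's inequality, the probability that this happens for some $r_*$ is at most $L^{1-2\theta+x+o(1)}\to0$. Hence

$$\min_n\rho_n^2\ge L^{x_0-o(1)},\tag{14}$$

and (9) gives $\min_jD^{(j)}\ge x_0-o(1)$.

*Lower bound on the number of states.* Let $x_0<x<D$ and $k=\lfloor L^x/6\rfloor$. Divide the spacings into blocks of length $3k$. A spacing is wide with probability $p=L^{-\theta+o(1)}$, and $kp\to0$. A block therefore has wide spacings in both its first and last thirds with probability of order $(kp)^2$.

The number of such blocks is binomial, with mean of order $Lkp^2\to\infty$. By Lemma 2, each supplies at least $k$ distinct eigenvectors concentrated on at most $3k$ sites. This gives $L^{1-2\theta+2x-o(1)}$ states with $I_q\ge c_qL^{-x(q-1)}$ and $D^{(j)}\le x$.

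Likewise, two successive wide spacings produce a single-site state. Using disjoint pairs of spacings gives a binomial number of these, with mean of order $Lp^2$. This completes (a) and (b).

*Moments.* We have $\bar I_q=L^{-1}\sum_nT_n$. By (9), the sites with $\rho_n^2\ge L^{D-\varepsilon}$ contribute at most $L^{-(D-\varepsilon)(q-1)+o(1)}$. By (13), a dyadic range $\rho_n^2\asymp L^y$ with $y\le D-\varepsilon$ contributes at most

$$L^{-2\theta+(3-q)y+o(1)}$$

in the mean. For $q\le3$ this is at most $L^{-D(q-1)+o(1)}$, because $\theta\ge D$.

For $q>3$ the smallest $y$ dominates. It is $y=0$ for the disorder average, and $y=x_0-o(1)$ on the event (14). Lemma 2 and the states constructed above give matching lower bounds. Letting $\varepsilon\to0$ proves (c). ∎

## Cantor set diagonal elements

For the middle-thirds set, $d=\ln2/\ln3$. Take $\Gamma=L^{D/2}$ with $D$ from (2). Self-similarity gives $N_n(r)\asymp\Gamma^2(r/\Gamma)^d$ for $1\le r\le\Gamma$, uniformly in $n$.

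Hence $\rho_n\ge c\Gamma$ at every site, and the counting bound required by Lemma 2 holds. By (9) and Lemma 2, all eigenvectors simultaneously have $I_q=L^{-D(q-1)+o(1)}$ for $q>1$.

The single-exponent description of [7] therefore holds for every state of this model. Deterministic and random Cantor sets of the same dimension have different phase diagrams.

## Generic fractal diagonal elements

In this section and the next we use the units of (1). For the law (5), $\mathbb E\min(s,\Gamma)\asymp\Gamma^{1-d}/L$. Equation (3) gives $\Gamma\asymp L^{-(\gamma-1)/(2-d)}$. This yields (2) and $\theta=D$, and $\theta=1/2$ occurs at $\gamma_c=1/2+1/d$.

For Pareto exponent $d\ge1$, take $\mathbb P(s>r)=(Lr)^{-d}$ for $r\ge1/L$, with $1<\gamma<2$. Then $\Gamma=L^{1-\gamma+o(1)}$, so

$$D=2-\gamma,\qquad\theta=d(2-\gamma),\qquad\gamma_c=2-\frac1{2d}.$$

The typical dimension is that of the ordinary RP model, as observed in [7]. The coexistence phase nevertheless survives for every finite $d$. When $\theta\le1$, the disorder-averaged moments freeze at $q=1+2d$.

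## Multifractal disorder

The log-normal example of [7] has $s=L^{-\nu}$, where $\nu$ is Gaussian with mean $\nu_0\in(1,2)$ and variance $2(\nu_0-1)/\ln L$. Let $1<\gamma<2\nu_0$ and write $\Gamma=L^{-a+o(1)}$. The Gaussian tail gives

$$\theta=\frac{(\nu_0-a)^2}{4(\nu_0-1)},\qquad\mathbb E\min(s,\Gamma)=\begin{cases}L^{-1+o(1)},&a\le2-\nu_0,\\L^{-a-\theta+o(1)},&a\ge2-\nu_0.\end{cases}$$

Equation (3) becomes $\gamma=1+a$ in the first case and $\gamma=2a+\theta$ in the second. With $D=\gamma-2a$, this reproduces the typical dimension found in [7]. Setting $\theta=1/2$ locates the new transition:

$$\gamma_c=\begin{cases}1+\nu_0-\sqrt{2(\nu_0-1)},&\nu_0\le3/2,\\2\nu_0+\tfrac12-2\sqrt{2(\nu_0-1)},&\nu_0\ge3/2.\end{cases}$$

## Statistics of the localized states

We now prove Theorem 2, returning to the units $H=V+W$. There $\Gamma\asymp\sqrt K$ and

$$\mathbb P(s>y\sqrt K)=y^{-d}/K.\tag{15}$$

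A cap on the spacings lies at $y\to\infty$ and affects none of the estimates.

**Lemma 4.** Let $A$ be a set of $k$ sites containing $n$, and put $\Delta=\sum_{m\in A}(h_m-h_n)^2$. If $\Delta\le1$, then $\mathbb E_WT_n\le C_qk^{1-q}$. If $\Delta\to0$, replacing $h_m$ by $h_n$ on $A$ changes the law of $H$ by $o(1)$ in total variation.

*Proof.* The replacement shifts the means of independent Gaussian diagonal entries. The likelihood ratio has second moment $e^{\Delta/2}$, which proves the second claim.

The new law, with expectation $\mathbb E'$, is invariant under rotations of the coordinates in $A$. Write $\psi_A$ for the restriction of $\psi$ to $A$. Jensen's inequality and $\sum_j\|\psi_{j,A}\|^2=k$ give

$$\mathbb E'T_n^2\le\mathbb E'\sum_j|\psi_j(n)|^{2(2q-1)}\le k\,\mathbb EU_k^{2q-1}\le Ck^{2-2q}.$$

The Cauchy–Schwarz inequality gives the first claim. ∎

The next lemma describes an outlier transition of Baik–Ben Arous–Péché type [12]. Capitaine obtained the weight $1-X$ for macroscopic deformations with a limiting spectral measure [13]. Here the background is irregular and the gap is microscopic, so we prove the required version in Sec. S3.

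**Lemma 5.** Fix $k$ and $c>0$. Suppose $h_m=0$ on a set $A$ of $k$ sites, $|h_m|\ge L^c$ elsewhere, and $\sum_{m\notin A}h_m^{-2}\to X$.

- If $X>1$, all eigenvectors have weight $o(1)$ on $A$, uniformly.
- If $X<1$, the same holds with $k$ exceptions. With random signs, their restrictions to $A$ converge in law to the columns of $\sqrt{1-X}\,O$, where $O$ is Haar distributed on $O(k)$.

*Proof of Theorem 2.* Fix $q>3$. The sum $\sum_jf(\psi_j(n)^2)$ is bounded in absolute value by $CT_n$.

*Step 1: the ends of the spectrum.* Applying (11) on both sides of $h_n$ gives

$$\mathbb P(\rho_n\le\rho)\le\frac{C\rho^4}{\min(n,K)\min(L+1-n,K)}.$$

Use (9) and sum over dyadic $\rho$. The sites within $\sqrt{LK}$ indices of either end contribute at most

$$C\Lambda^{2q}\big(K^{-1}\ln L+\sqrt{LK}/K^2\big)=o(L/K^2)$$

to $\mathbb E\sum_nT_n$. We discard them.

*Step 2: large $\rho_n$.* Put $\rho_0=L^c$, with $c>0$ so small that $\rho_0^2\,\mathbb P(s>\rho_0^{-4})\to0$. The same dyadic sum gives

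$$\mathbb E[T_n;\rho_n>\rho_0]\le C\Lambda^{2q}\rho_0^{6-2q}K^{-2}=o(K^{-2}).$$

*Step 3: reduction to finite clusters.* The *cluster* of $n$ is the maximal run containing $n$ whose internal spacings are at most $\rho_0^{-4}$. If $\rho_n\le\rho_0$, it has at most $9\rho_0^2$ sites, since otherwise $X_n(\rho_0)>2$. Thus $\Delta\to0$ and Lemma 4 applies.

Fix the numbers $a,a'$ of cluster sites to the right and left of $n$. Condition on the spacing $s$ that bounds the cluster on the right. Apply (11) to the levels beyond it, with starting point $\rho_0+1+s$. The condition imposed on this side by $X_n(\rho_0)\le2$ has probability at most

$$C\,\mathbb E\Big[\min\Big(1,\frac{(\rho_0+s)^2}K\Big);\ s>\rho_0^{-4}\Big]\le\frac CK.$$

The part with $s\le\xi\sqrt K$ is at most $(C\xi^{2-d}+o(1))/K$. The left side is independent and obeys the same bounds.

By Lemma 4, the pair $(a,a')$ contributes at most $CK^{-2}(a+a'+1)^{1-q}$ to $\mathbb E[T_n;\rho_n\le\rho_0]$. This is summable over $a,a'$ because $q>3$. It therefore suffices to treat clusters of a fixed size $k$ whose bounding spacings are $y_\pm\sqrt K$ with $y_\pm>\xi$. Afterwards we let $\xi\to0$ and sum over $k$. Step 2 allows us to drop the condition $\rho_n\le\rho_0$.

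*Step 4: the limit.* By (15) and the stable functional limit theorem, $(s_1+\dots+s_{\lfloor Kv\rfloor})/\sqrt K$ converges to the subordinator $\sigma_v$ with Lévy tail $y^{-d}$. By (10), levels farther than $y\sqrt K$ contribute $O(1/y)$ to the mean of $\sum_{m\notin A}(h_m-h_n)^{-2}$. Using the scaling of $\sigma$, this sum converges in law to

$$X=y_+^{-\beta}J_++y_-^{-\beta}J_-,$$

where $J_\pm$ are independent copies of

$$J=\int_0^\infty(1+\sigma_v)^{-2}\,dv.$$

Each $y_\pm$ has intensity $K^{-1}d\,y^{-d-1}dy$. As $\xi\to0$, the intensity of $\{y^{-\beta}J\le x\}$ becomes $K^{-1}x^\alpha\,\mathbb EJ^{-\alpha}$. Section S4 shows that $\mathbb EJ^{-\alpha}=c_d$. Convolving the two sides gives

$$K^{-2}C_d\,x^{2\alpha}\tag{16}$$

for the intensity of $\{X\le x\}$, per starting index and for every $k$.

There is no atom at $X=1$, so Lemmas 4 and 5 apply. On $\{X<1\}$, the normalized law of $1-X$ is that of $Z$. Each cluster with $X<1$ supplies $k^2$ weights distributed as $ZU_k$. The other eigenvectors contribute $o(1)$ to $T_n$. Bounded convergence proves (a).

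*Step 5: the Poisson limit.* Now $L\asymp K^2$. Retain the clusters with $k\le k_0$ and $y_\pm>\xi$. By Steps 1–3 and Markov's inequality, the other sites carry no weight above a fixed positive threshold, except with a probability whose upper limit vanishes as $k_0\to\infty$ and $\xi\to0$.

Cut the spacings into independent blocks of length $\lfloor K^{3/2}\rfloor$. With probability tending to one, no retained cluster lies near the discarded ends or within $K^{5/4}$ indices of a block boundary. For all other retained clusters, $X$ can be computed inside the block with error $o(1)$.

A block contains a retained cluster with probability $O(K^{-1/2})$, and more than one with probability $O(K^{-1})$. The pairs $(k,X)$ therefore converge to a Poisson process. As $\xi\to0$, its intensity is $L$ times (16) in the limit.

Finally, flatten the potential on all retained clusters using Lemma 4. The law of $H$ is then invariant under independent rotations of these clusters. The Haar matrices supplied by Lemma 5 are consequently independent, which proves (b). ∎

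## Discussion

The Hausdorff dimension of the disorder fixes the typical eigenstate, but the full phase diagram also depends on the gap exponent $\theta$. The rare states do not change the exponent of $\bar I_2$, so fits of the second moment, as in [7], do not reveal them. Moments with $q>3$ and the largest eigenvector component do.

Partially localized states are known at the extreme edge of some deformed Wigner matrices [14], and coexistence of localized and extended states was reported for the $\beta$-ensemble [15]. Here the isolating gaps occur throughout the ordered sequence of levels, and the coupling is all-to-all.

We have not determined the prefactors for $q\le3$. Theorem 2 also uses orthogonal invariance, so its cluster law may change for other distributions of $W$. Theorem 1 has no such restriction.

## Supplementary material

### S1. Proof of Lemma 1

Put $\ell=(\ln L)^2$, so that $\Lambda=\ell^2$. For $z=E+i\eta$ define

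$$G=(V+tW-z)^{-1},\qquad\omega=z+t^2\operatorname{Tr}G,\qquad P=\eta\operatorname{Im}\omega.$$

Let $G^{(n)}$ be the resolvent with site $n$ removed, and let $w$ be the removed column of $W$. Schur's formula gives $1/G_{nn}=h_n-\omega+\Delta_n$, where

$$\Delta_n=tW_{nn}-t^2\big(w^TG^{(n)}w-\operatorname{Tr}G^{(n)}\big)+t^2\big(\operatorname{Tr}G-\operatorname{Tr}G^{(n)}\big).$$

The last trace difference equals $(G^2)_{nn}/G_{nn}$ and has modulus at most $1/\eta$. Also $\|G^{(n)}\|_{HS}^2=\operatorname{Im}\operatorname{Tr}G^{(n)}/\eta$.

The Hanson–Wright inequality [16] states that, for $B$ independent of $w$,

$$\mathbb P\big(|w^TBw-\operatorname{Tr}B|>\ell\|B\|_{HS}\big)\le4e^{-c\ell}.$$

We conclude that

$$|\Delta_n|\le C\ell\Big(1+\sqrt{\operatorname{Im}\omega/\eta}+1/\eta\Big).$$

This holds overwhelmingly and simultaneously for all $n$, $t\in[0,1]$, $\eta\in[1/L,\Lambda]$ and $E$ within distance $L$ of some $h_m$. Indeed, on the overwhelming event $\|W\|\le L$, all terms are $L^C$-Lipschitz, so a union bound over a polynomial-size net suffices. On that event the range of $E$ includes all eigenvalues.

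Since $\operatorname{Im}\omega\ge\sqrt P$, the condition $P\ge\Lambda^2$ implies $|\Delta_n|\le C\ell^{-1}\operatorname{Im}\omega$. Hence

$$\Big|G_{nn}-\frac1{h_n-\omega}\Big|\le\frac C\ell\,\frac{\operatorname{Im}\omega}{|h_n-\omega|^2}.\tag{17}$$

For fixed $E$, $P$ is continuous in $\eta$ and is at least $\Lambda^2$ at $\eta=\Lambda$. At $\eta=1/L$ it is smaller than $\Lambda^2$. Otherwise $\operatorname{Im}\omega\ge L\Lambda^2$, whereas summing (17) gives $\operatorname{Im}\omega\le\eta+2L/\operatorname{Im}\omega$.

Choose $\eta$ with $P=\Lambda^2$, so that $\operatorname{Im}\omega\ge\Lambda$. If $E$ is an eigenvalue, then $\psi(n)^2\le\eta\operatorname{Im}G_{nn}$, and (17) gives (7).

For $t=1$, sum (17) over $n$. The imaginary part, together with $\operatorname{Im}\operatorname{Tr}G\le\operatorname{Im}\omega$, gives the first bound in (8). The full sum, together with $\eta\le\operatorname{Im}\omega$, gives the second. ∎

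### S2. Proof of Lemma 3

Assume $\rho<R$, since otherwise (11) is trivial. Let $\tau$ be the first index with $Y_\tau\ge R$. If $Q_n\le b$, then $\tau\le bR^2<n$, because each earlier term of $Q_n$ exceeds $R^{-2}$.

Set $F_i=e^{-Q_i/b}\min(Y_i,R)^2$. For $i<\tau$, the inequality $e^y\ge1+y$ gives

$$F_i\ge e^{-Q_{i+1}/b}\,(Y_i^2+1/b).$$

The variable $Q_{i+1}$ is determined by $s_1,\dots,s_i$. Therefore

$$\mathbb E[F_{i+1}\mid s_1,\dots,s_i]\le e^{-Q_{i+1}/b}\big(Y_i^2+2R\,\mathbb E\min(s,R)\big).$$

Now $2R\,\mathbb E\min(s,R)\le2R/\Gamma\le1/(2b)$. Summing the increments up to $\tau\wedge n$ yields

$$\mathbb EF_{\tau\wedge n}+\frac1{2b}\,\mathbb E\sum_{i<\tau\wedge n}e^{-Q_{i+1}/b}\le\rho^2.\tag{18}$$

On $\{Q_n\le b\}$ we have $F_\tau\ge R^2/e$, which proves (11).

For (12), first consider the event that $Q_n\le b$ and some $s_{i+1}>r$ with $i<\tau$. By independence and (18), its probability is at most

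$$\mathbb P(s>r)\sum_i\mathbb P(i<\tau\wedge n,\ Q_{i+1}\le b)\le2eb\rho^2\,\mathbb P(s>r).$$

On the rest of $\{Q_n\le b\}$, the sum $\sum_{i\le bR^2}\min(s_i,r)$ is at least $R/2$. Its mean is at most $bR^2/\Gamma\le R/4$. Chernoff's bound gives probability at most $e^{-R/(12r)}$. ∎

### S3. Proof of Lemma 5

Suppose an eigenvector has weight at least $1/\Lambda$ on $A$. By (7), its parameter satisfies $|\omega|\le\Lambda^2$ for large $L$. The first bound in (8) then excludes $X>1$. For $X<1$, the second gives

$$E=E_0+O(\Lambda^2),\qquad E_0=-\sum_{m\notin A}h_m^{-1}.\tag{19}$$

It remains to describe the spectrum near $E_0$ when $X<1$.

*The background has a gap.* We follow a real characteristic, adapting the method of [4]. On $B=A^c$, let $W_t$ be symmetric matrix Brownian motion with $W_1=W_{BB}$. Define

$$G_t=(V_B+W_t-e_t)^{-1},\qquad g_r=\operatorname{Tr}G_t^r,\qquad de_t=-g_1\,dt,\quad e_0=0.$$

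Itô's formula gives $dG=-G\,dW\,G+G^3dt$, and hence

$$\begin{aligned}dg_1&=dM_1+g_3\,dt,\\dg_2&=dM_2+(g_2^2+3g_4)\,dt,\\dg_4&=dM_4+(4g_2g_4+2g_3^2+10g_6)\,dt.\end{aligned}$$

Here $M_r$ is a local martingale with $d\langle M_r\rangle=2r^2g_{2r+2}\,dt$.

Stop when $g_2=2/(1-X)$ or $g_4=L^{-c}$. Until then $G$ is bounded. Since $g_3^2\le g_2g_4$ and $g_6\le g_2g_4$, the process $e^{-Ct}g_4$ is a supermartingale. It starts below $L^{-2c}$, so $g_4$ reaches its threshold before time $1$ with probability $O(L^{-c})$.

Up to the stopping time, $M_1$, $M_2$, $g_3$ and $g_4$ are uniformly $o(1)$. Gronwall's inequality then gives

$$g_1(t)=-E_0+o(1),\qquad g_2(t)=\frac X{1-tX}+o(1).$$

So with probability tending to one, no stopping occurs. At $t=1$, writing $G=G_1$,

$$e_1=E_0+o(1),\quad e_1+\operatorname{Tr}G=o(1),\quad\operatorname{Tr}G^2=\frac X{1-X}+o(1),\quad\operatorname{Tr}G^4\le L^{-c}.$$

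In particular $\|G\|\le L^{-c/4}$, and $H_{BB}$ has no eigenvalue in the window $|E-e_1|\le\Lambda^3$.

*Adding the cluster.* The Gaussian matrix $w=W_{BA}$ is independent of $G$. Each entry of $w^TG^rw-(\operatorname{Tr}G^r)\mathbf 1$ has conditional mean zero and variance at most $2\operatorname{Tr}G^{2r}$.

Put $G(E)=(H_{BB}-E)^{-1}$. Throughout the window, its eigenvalues equal those of $G$ up to factors $1+o(1)$. Thus, uniformly for $E,E'$ in the window,

$$\mathbf 1+w^TG(E)G(E')w=\frac{\mathbf 1}{1-X}+o(1).\tag{20}$$

The Schur complement $S(E)=W_{AA}-E-w^TG(E)w$ is bounded in probability at $E=e_1$. By (20), its derivative is $-\mathbf 1/(1-X)+o(1)$. It is therefore positive definite at the left end of the window and negative definite at the right end. By additivity of inertia, $H$ has exactly $k$ eigenvalues in the window. By (19), all other eigenvectors have weight below $1/\Lambda$ on $A$.

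The $k$ eigenvectors satisfy $\psi_B=-G(E)w\psi_A$. Their orthonormality and (20) show that the matrix $\Psi$ of their restrictions to $A$ obeys $\Psi^T\Psi\to(1-X)\mathbf 1$. With random signs, the law of $\Psi$ is invariant under left multiplication by $O(k)$. Its limit is therefore $\sqrt{1-X}$ times a Haar matrix. ∎

### S4. The constant $c_d$

Functionals such as $J$ and their moment recursions are classical [17]. We include the calculation needed here.

The subordinator $\sigma$ has Laplace exponent $(-d)!\,\lambda^d$, so its mean occupation density is $\pi^{-1}\sin(\pi d)\,y^{d-1}$. In particular $\mathbb EJ<\infty$.

Put $\mu(v)=\mathbb EJ^v$ and $J_t=\int_t^\infty(1+\sigma_{t'})^{-2}dt'$. For $v>0$,

$$J^v=v\int_0^\infty(1+\sigma_t)^{-2}J_t^{v-1}\,dt.$$

Given $\sigma_t$, the variable $J_t$ has the law of $(1+\sigma_t)^{-\beta}J$. Taking expectations and evaluating a beta integral gives

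$$\mu(v)=\phi(v)\mu(v-1),\qquad\phi(v)=\frac{(\beta v)!}{\beta\,(-d)!\,(\beta v+d-1)!}.$$

It follows that $\mu$ is finite for $v>-1$. Since $d=2-\beta$, a solution with value $1$ at $v=0$ is

$$\tilde\mu(v)=\frac{(\beta v+1)!\,(1/\beta)!}{[\beta^2(-d)!]^v\,(v+1/\beta)!}.$$

The ratio $\mu/\tilde\mu$ has period one. For $0\le v\le1$ and integer $n\ge1$, log-convexity of $\mu$ gives

$$\phi(n)^v\le\frac{\mu(n+v)}{\mu(n)}\le\phi(n+1)^v.$$

Stirling's formula gives $\phi(n+1)\sim\phi(n)$ and $\tilde\mu(n+v)/\tilde\mu(n)\sim\phi(n)^v$. Letting $n\to\infty$ shows that $\mu=\tilde\mu$. Evaluating at $v=-\alpha>-1$ yields $c_d$ in (6). ∎
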